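# Exact continuum equation for an erosion model at slow sputtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a continuum limit for the lattice model of ion sputtering of Cuerno *et al.*, with integer heights, unchanged rules and any fixed temperature. As the erosion probability $f$ tends to zero, the profile on lengths $f^{-2/5}$ and times $f^{-8/5}$ converges to a Kardar-Parisi-Zhang equation with fourth-order smoothing and conserved noise. Its coefficients are obtained exactly. They differ from those given by truncating the master equation, and the nonlinearity can change sign with temperature.

## I. Introduction

Lattice models of nonequilibrium surfaces are commonly linked to Langevin equations by expanding the master equation in the size of the jumps and treating the heights as a smooth function [3]. Neither step is controlled when neighboring heights differ by a few lattice units, and the outcome can depend on how the rules are regularized [4]. Lauritsen, Cuerno and Makse [1] applied this procedure to the sputtering model of Ref. [2]. They obtained the noisy Kuramoto-Sivashinsky (KS) equation

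$$h_t=v_0-|\nu|h_{xx}-\kappa h_{xxxx}+\tfrac{\lambda}{2}h_x^2+\eta ,\tag{1}$$

with coefficients evaluated on a flat surface.

Later work has settled parts of the problem. The mobility of solid-on-solid surfaces was studied in Ref. [5]. Savu [6] used Varadhan's nongradient method [7] to derive a deterministic fourth-order equation for real-valued heights with uniformly positive rates, and left integer heights open. For integer heights with Metropolis-type rates, the derivations in Ref. [8] rest on local equilibrium assumptions and numerics. The Kardar-Parisi-Zhang (KPZ) nonlinearity has been derived from weakly asymmetric particle systems [9,10], including some with no explicit stationary state [11]. In those systems the smoothing is of second order.

Here we prove a limit theorem for the erosion model itself. On a ring of $L$ columns with $fL^{5/2}\to\gamma$, the rescaled profile converges to the solution of

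$$h_t=-\kappa h_{xxxx}+\tfrac{\lambda}{2}h_x^2+\eta,\qquad 
\langle\eta(x,t)\eta(x',t')\rangle=-2M\,\delta''(x-x')\,\delta(t-t').\tag{2}$$

No parameter other than $f$ is scaled or tuned. The negative Laplacian and the shot noise of Eq. (1) are absent from the limit. The conserved noise, which is irrelevant at the KPZ fixed point and was dropped in Ref. [1], is the only noise left.

There are three obstacles. The stationary state is unknown, the diffusion current is not a lattice gradient, and the hopping rates are not bounded below. We deal with them by an exact calculus of shift operators, which needs no spectral gap estimate.

## II. Erosion Model

The heights $h_i$ are integers on a ring of $L$ columns, and the slopes are $u_i=h_{i+1}-h_i$. The lattice spacings and the time unit equal one, and $K=\beta J>0$. We write $\delta_i$ for unit vectors, $\Delta$ for the lattice Laplacian, and $T_zF(u)=F(u+z)$. A function is *local* if it depends on finitely many slopes and grows at most exponentially. Its translate by $x$ sites is $V_x=\tau_xV$.

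Adding a particle to column $i$ changes $u$ by $e_i=\delta_{i-1}-\delta_i$. Erosion removes a particle at rate $fr_i$, where $r_i$ is the box rule times the even, bounded yield $Y\ge0$:

$$r_i=\frac{1+n(-u_{i-1})+n(u_i)}{7}\;Y\!\Big(\tan^{-1}\frac{u_{i-1}+u_i}{2}\Big),\qquad n(y)=\min\{3,\max\{0,y+2\}\}.\tag{3}$$

This includes the term called $\Theta$ in Ref. [1].

Let $\mu$ be the product measure with weights $p(u_i)\propto e^{-Ku_i^2}$, and let $\mu_L$ be its version on the ring, conditioned on $\sum u_i=0$. The averages are $\langle\cdot\rangle$ and $\langle\cdot\rangle_L$, and $\chi=\langle u_0^2\rangle$. A hop from column $k$ to $k+1$ changes $u$ by $z_k=e_{k+1}-e_k=-\Delta\delta_k$. Its rate is $(1-f)c_k$, with

$$c_k=\frac12\,\frac{\mu(u+z_k)}{\mu(u)+\mu(u+z_k)}=\frac{1/2}{1+e^{6K-2K\Delta u_k}} .\tag{4}$$

Reverse hops obey detailed balance. With $\nabla_k=T_{z_k}-1$, the generator is $(1-f)S+fA$, where

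$$-\langle G\,SF\rangle_L=\mathcal D(G,F)=\sum_k\langle c_k\nabla_kG\,\nabla_kF\rangle_L,\qquad A=\sum_ir_i(T_{-e_i}-1).\tag{5}$$

For a real trigonometric polynomial $\varphi$ of zero mean, put

$$X^L_t(\varphi)=L^{-1/2}\sum_i\varphi(i/L)\,u_i(L^4t).$$

This is the profile $L^{-1/2}h_{\lceil Lx\rceil}$ tested against $-\varphi'$, so it records everything except the mean height.

**Theorem.** *Start from $\mu_L$, and let $L\to\infty$ with $\gamma_L=fL^{5/2}\to\gamma<\infty$. Then the finite-dimensional distributions of $X^L_t$ converge to those of the slope $X=h_x$ of the stationary solution of Eq. (2) on the unit circle, with*

$$\kappa=\frac M\chi,\qquad M=\inf_{g\ \rm local}\big\langle c_0(1+\mathbf Dg)^2\big\rangle,\qquad \lambda=-\frac{\gamma}{\chi^2}\,{\rm Cov}_\mu(r_0,s^2),\tag{6}$$

*where $\mathbf Dg=\sum_x\nabla_0\tau_xg$ and $s=u_{-1}+u_0$.*

The proof uses only that $r_0$ is bounded, nonnegative, local and mirror symmetric. The theorem thus holds for any box size, with $s$ the sum of the slopes that enter $r_0$.

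Equation (2) is singular and is defined by Galerkin truncation, as in Gubinelli and Jara [12] (their case $\theta=2$). Let $\varphi_n$ be the real orthonormal Fourier modes, with wavenumbers $q_n\ne0$, and let $X_n=X(\varphi_n)$. For $|q_n|\le2\pi N$, solve

$$dX_n=(-\kappa q_n^4X_n+b_n^N)\,dt+\sqrt{2M}\,q_n^2\,dB_n,\qquad b^N_n=-\frac\lambda2\int\varphi_n'\,(X^{\le N})^2 .\tag{7}$$

The field $b^N$ is divergence free and tangent to spheres. Hence the law $\mathbf E$ of independent centered Gaussians of variance $\chi$ is stationary. The existence of the limit $N\to\infty$ is part of the proof.

## III. Stochastic Formalism

### A. Shifts and symbols

An *operator* is a finite sum $B=\sum b_zT_z$. Operators commute with each other. Their transposes with respect to $\mu$ are given by

$$T_z^*V=R_z\,T_{-z}V,\qquad R_z=\mu(u-z)/\mu(u)=e^{2Kz\cdot u-K|z|^2}.$$

Define the symbols $\hat B(\theta)=\sum b_ze^{z\cdot\theta}$ and $\hat V(\theta)=\langle Ve^{\theta\cdot u}\rangle/\langle e^{\theta\cdot u}\rangle$. The symbol of $B^*V$ is $\hat B\hat V$.

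Let $\|\hat B\|_p$ be the $L^p$ norm when the $\theta_x$ are independent circular complex Gaussians of mean square $2K$. Since $R_zR_{z'}=e^{2Kz\cdot z'}R_{z+z'}$ and $\langle R_z\rangle=1$,

$$\langle|B^*1|^2\rangle=\|\hat B\|_2^2 .\tag{8}$$

This is the Bargmann representation, which remains exact for integer shifts of a discrete Gaussian.

All shifts below have entries bounded by a fixed constant. If $V,V'$ are products of boundedly many translates of fixed local functions, then

$$\langle|V'B^*V|^2\rangle^{1/2}\le C\|\hat B\|_2 .\tag{9}$$

To see this, write $B=\sum_wT_wB_w$, where $w$ runs over the finitely many allowed shifts of the sites of $V,V'$, and $B_w$ acts on the other sites. By independence and (8), the left side is at most $C\sum_w\|\hat B_w\|_2$. This is at most $C\|\hat B\|_2$, because the functions $e^{w\cdot\theta}$ are linearly independent.

### B. From the ring to the line

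By the local limit theorem, the marginal of $\mu_L$ on at most $L/2$ sites has bounded density relative to $\mu$. Moment bounds for sums therefore pass to the ring, after splitting each sum into boundedly many pieces.

For bounded $G$ on the ring, set

$$d_k=\langle c_k|\nabla_kG|^2\rangle_L^{1/2},\qquad [G]=\|G\|_\infty+L^2\Big(\sum_kd_k^2\Big)^{1/2}.$$

For an arc $J$ of $\lfloor L/2\rfloor$ sites, let $G^J=\langle G\,1_{\sum u=0}\mid u_J\rangle/\mu(\sum u=0)$. Then $\langle VG\rangle_L=\langle VG^J\rangle$ if $V$ depends only on $u_J$. Also $\|G^J\|_\infty\le C\|G\|_\infty$, and Jensen's inequality gives $\langle c_k|\nabla_kG^J|^2\rangle\le Cd_k^2$ when $z_k$ is supported in $J$. Each construction below stays within such an arc, and we write $G$ for $G^J$.

Taking $V'=c_k^{-1/2}$ in (9) gives

$$|\langle V\,B\nabla_kG\rangle|\le C\|\hat B\|_2\,d_k .$$

We also use $\eta_x=\sum_k(1+|k-x|)^{-2}d_k+L^{-7/2}\|G\|_\infty$, which satisfies

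$$\Big(\sum_x\eta_x^2\Big)^{1/2}\le CL^{-2}[G],\qquad \sum_x\eta_x\le CL^{-3/2}[G].\tag{10}$$

### C. Expansion of local functions

Put $\partial_x=T_{\delta_x}-1$.

**Lemma 1.** *For $n\le7$ and any sites $x_1,\dots,x_n$,*

$$\partial_{x_1}\cdots\partial_{x_n}=B_\infty+\sum_{\ell}\sum_kB_{\ell,k}\nabla_k,\qquad \|\hat B_\infty\|_4\le CL^{-n/2},\quad\|\hat B_{\ell,k}\|_4\le C\ell^{(3-n)/2}.\tag{11}$$

*Here $\ell$ runs over powers of two up to $L/100$, and $k$ over the intervals $(x_i,x_i+4\ell)$. The $B_{\ell,k}$ do not depend on $L$. The mirror statement also holds.*

*Proof.* Define

$$\partial^{(\ell)}_x=\frac1\ell\sum_{\ell\le j<2\ell}\big(T_{2\delta_{x+j}-\delta_{x+2j}}-1\big).$$

Its symbol is a mean of $\ell$ independent centered variables, so its $L^p$ norms are $O(\ell^{-1/2})$.

We have $2\delta_j-\delta_{2j}=\delta_0+\sum_k(j-|k-j|)_+z_k$. Build this tent one layer at a time, from left to right. Every intermediate shift has $\ell^1$ norm at most 9, and each $z_k$ is used at most $j$ times. Therefore $\partial_0^{(\ell)}-\partial_0=\sum_{0<k<4\ell}B_k\nabla_k$ with $\|\hat B_k\|_p\le C_p\ell$.

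Set $\partial^{(1/2)}=\partial$, and pass from scale $\ell/2$ to scale $\ell$ one factor at a time. Hölder's inequality gives (11), with $B_\infty$ the product at the largest scale. ∎

Summing over $\ell$ has two consequences. If the $x_i$ lie within a bounded distance of $x$, then

$$|\langle V\,B\,\partial_{x_1}\cdots\partial_{x_7}G\rangle|\le C\|\hat B\|_4\,\eta_x .\tag{12}$$

For $n=2,3$, uniformly in $|x_i|\le L/10$,

$$\sum_x\big|\big\langle G\;\tau_x(\partial_{x_1}\cdots\partial_{x_n})^*V\big\rangle_L\big|\le CL^{1-n/2}[G].\tag{13}$$

Let $d(t)$ be the Taylor polynomial of $\ln(1+t)$ of degree six, and put $D_x=d(\partial_x)$. Then $\hat D_x=\theta_x+O(\theta^7)$. With $\Delta D_y=D_{y-1}-2D_y+D_{y+1}$, the operator $\Delta D_y+d(\nabla_y)$ has symbol $O(\theta^7)$. It is thus a sum of multiples of products of seven $\partial$'s, and

$$|\langle B\,\Delta D_y\,G\rangle|\le C\|\hat B\|_4\,\eta_y .\tag{14}$$

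Call a function *null* if it is a finite sum of terms $\nabla_k^*W$ and $(\partial_{x_1}\cdots\partial_{x_7})^*W$ with $W$ local. For null $V^0$ we have $|\langle V^0_xG\rangle_L|\le C\eta_x$.

**Lemma 2.** *Let $V$ be local.*

*(a) If $\hat V=O(\theta^n)$, then $V$ is a finite sum of terms $(\partial_{x_1}\cdots\partial_{x_n})^*W$ with $W$ local.*

*(b) If $\hat V(a,a,\dots)=\sum_{j<7}a_ja^j+O(a^7)$, then*

$$V=\sum_{j<7}a_j(D_0^j)^*1+\tau_1Q-Q+V^0,\qquad Q\text{ local},\quad V^0\text{ null}.\tag{15}$$

*Proof.* (a) A function of one slope satisfies Stein's identity $V=\langle V\rangle+\partial^*W$, where

$$W(y)=p(y)^{-1}\sum_{y'>y}[V(y')-\langle V\rangle]\,p(y').$$

The Gaussian tails make $W$ local. Apply the identity site by site, and then repeatedly to the $W$'s. This gives terms of the stated form, plus $B^*1$ with $B$ a polynomial of degree less than $n$ in the $\partial_x$. Since $\hat B=O(\theta^n)$, we have $B=0$.

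(b) Subtract the first sum in (15), and evaluate the remaining symbol at $\theta_x=a+bx$. To order six it is a multiple of $b$. It therefore equals $P(a+b,b)-P(a,b)$ for a polynomial $P$ divisible by $a$. Take $Q=P(D_0,D_1-D_0)^*1$.

What is left vanishes to order six on affine $\theta$. Its symbol is then $\sum_k(e^{-\Delta\theta_k}-1)P_k(\theta)+O(\theta^7)$ with polynomials $P_k$. Subtract $\sum_k\nabla_k^*P_k(D)^*1$ and apply (a). ∎

## IV. Discrete Equation of Motion

### A. Energy bound

We follow the backward equation, whose solution is $F^L_t=e^{tL^4[(1-f)S+fA]}F^L_0$. Take $F_0^L$ real with $|F^L_0|\le1$, so that $|F^L_t|\le1$. We omit the superscript in averages over $\mu_L$.

The failure of $\mu_L$ to be stationary is measured by

$$\langle AG\rangle_L=\sum_x\langle V^A_xG\rangle_L,\qquad V^A=T^*_{-e_0}r_0-r_0 .$$

The symbol $(e^{\theta_0-\theta_{-1}}-1)\hat r_0$ vanishes for constant $\theta$. By (15), $V^A$ can be replaced in the sum by a null function. Hence $L^{3/2}|\langle AG\rangle_L|\le C[G]$.

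Put $I_t^2=\gamma_LL^{3/2}\sum_x\langle r_x(T_{-e_x}F_t-F_t)^2\rangle_L$. Then

$$\frac d{dt}\langle F_t^2\rangle_L=-2(1-f)L^4\mathcal D(F_t,F_t)-I_t^2+\gamma_LL^{3/2}\langle A(F_t^2)\rangle_L .$$

Since $[F_t^2]\le2[F_t]$, it follows that

$$\int_0^T\big([F^L_t]^2+I_t^2\big)\,dt\le C_T .\tag{16}$$

### B. Replacement by the slope field

Let $\xi_k=R_{e_k}$, and write $\psi_x=\psi(x/L)$. Let $\bar u_x$ be the mean slope over $|y-x|\le\epsilon L$, with $\epsilon$ small.

**Lemma 3.** *For a trigonometric polynomial $\psi$,*

$$L^{3/2}\sum_k\psi_k\langle\xi_k\nabla_kG\rangle_L=-\chi^{-1}\langle X^L(\psi'')G\rangle_L+O(L^{-1/2})[G].\tag{17}$$

*If $\int\psi=0$, then $\sum_x\psi_x\langle r_xG\rangle_L=O([G])$, and more precisely*

$$\sum_x\psi_x\langle r_xG\rangle_L=\frac{{\rm Cov}_\mu(r_0,s^2)}{2\chi^2}\Big\langle G\sum_x\psi_x\bar u_x^2\Big\rangle_L+\big(O(\epsilon^{3/2})+o(1)\big)[G].\tag{18}$$

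Equation (18) is a weak form of the second-order Boltzmann-Gibbs principle of Ref. [10], whose scale-doubling idea we use.

*Proof.* Since $\langle\xi_k\nabla_kG\rangle_L=\langle(R_{e_{k+1}}-R_{e_k})G\rangle_L$, the sum in (17) equals

$$\sum_k(\psi_{k-1}-\psi_k)\langle(R_{e_k}-1)G\rangle_L .$$

On affine $\theta$, the symbol of $R_{e_0}-1$ is $e^{-b}-1$. So (15) holds with all $a_j=0$ and $\hat Q=-\theta_0+O(\theta^2)$. The null part contributes $O(L^{-5/2})[G]$. The rest is $\sum_k(\Delta\psi)_{k-1}\langle Q_kG\rangle_L$. The symbol of $Q+u_0/\chi$ is $O(\theta^2)$, so Lemma 2(a) and (13) give (17).

For $r_0$, mirror symmetry gives $a_1=0$, and direct expansion gives $a_2=\frac12{\rm Cov}_\mu(r_0,s^2)$. The terms of (15) contribute as follows.

- The constant drops out, since $\sum\psi_x=0$.
- The gradient gives $O(L^{-1/2})\|G\|_\infty$, by summation by parts and a variance bound.
- The null part and the terms with $j\ge3$ give $O(L^{-1/2})[G]$, by (10) and (13).
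- The term $j=2$ is $O([G])$, by (13).

To identify the last term, let $\Theta_\ell$ be the mean of $D_y$ over $|y-x|\le\ell$. Then $\|\hat\Theta_\ell\|_4\le C(1+\ell)^{-1/2}$. Moreover $\Theta_\ell-\Theta_{\lfloor\ell/2\rfloor}=\sum_{|y-x|<\ell}\sigma_y\Delta D_y$ with $|\sigma_y|\le C\ell$. By (14) and (10), replacing $\Theta_{\lfloor\ell/2\rfloor}^2$ by $\Theta_\ell^2$ in the sum over $x$ costs $C(\ell/L)^{3/2}[G]$. Passing from $D_x^2$ to $\Theta^2_{\lfloor\epsilon L\rfloor}$ therefore costs $C\epsilon^{3/2}[G]$.

For $y\ne y'$, the function $u_yu_{y'}-\chi^2(D_yD_{y'})^*1$ is a sum of terms with three $\partial$'s. These contribute $O(L^{-1/2})[G]$ by (13). The terms $y=y'$ have total $L^2$ norm $O(\epsilon^{-1}L^{-1/2})$, because their means cancel against $\sum\psi_x=0$. ∎

### C. The diffusion current

Let $\mathcal H$ be the Hilbert space with norm $\|W\|^2=\langle|W|^2/c_0\rangle$. Call $\zeta\in\mathcal H$ *divergence free* if $\langle\zeta\,\mathbf Dg\rangle=0$ for all local $g$. Equivalently, $\sum_k\langle\zeta_k\nabla_kg\rangle=0$ for all such $g$. The function $\xi_0$ is divergence free, since this sum telescopes, and $\langle\xi_0\rangle=1$.

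The next lemma takes the place of the classification of closed forms in Refs. [6,7].

**Lemma 4.** *Let $\zeta$ be divergence free and $g$ local, with $\langle\zeta\rangle=\langle g\rangle=0$. For small $\epsilon$ and any arc $I$ of at most $L/8$ sites,*

$$L^{3/2}\Big|\sum_{k\in I}\langle g_k\nabla_kG\rangle_L\Big|\le C\big(\epsilon^{1/2}\|\zeta\|+\epsilon^{-1}\|\zeta-g\|+o(1)\big)[G].\tag{19}$$

*Here $C$ does not depend on $\epsilon,\zeta,g$, and the $o(1)$ is uniform in $G$.*

*Proof.* We cut $G$ off outside $I$, and test $\zeta$ against the result. Simply averaging over the outer slopes would create large gradients at the ends of $I$. Instead we average them with a small mean profile $m$ that responds to the actual outer slopes.

*Step 1: fractional shifts.* For a complex vector $m$ supported outside $I$, define

$$U_m=\prod_yP(m_y,\partial_y),\qquad P(m,t)=\sum_{n<7}\binom mn t^n,\qquad \Gamma(m)=\langle U_mG\rangle_{\rm out},$$

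where the average is over the slopes outside $I$. The symbol of each factor and its square have mean one. Its fourth absolute moment is thus $1+O(|m_y|^2)$ for $|m_y|\le1$, and it grows polynomially for larger $m_y$. Hence $\|\hat U_m\|_4\le e^{C|m|^2}$.

It follows that $|\Gamma(m)|\le e^{C|m|^2}\|G\|_\infty$. Cauchy's estimate then gives, for $|\nu|\le1$,

$$|\Gamma(m+\nu)-\Gamma(m)|\le Ce^{C|m|^2}|\nu|\,\|G\|_\infty .\tag{20}$$

Next, $\partial P/\partial m=d(t)P+t^7\tilde P$ with a polynomial $\tilde P$. Differentiate $\Gamma$ in a direction $\Delta\sigma$ of bounded norm, and sum by parts. This produces the operators $\sigma_y\Delta D_yU_m$, and $(\Delta\sigma)_y$ times multiples of $\partial_y^7$. Apply (12) and (14) at fixed inner slopes, using Lemma 1 in the direction away from $I$:

$$|\Gamma(m+\Delta\sigma)-\Gamma(m)|\le Ce^{C|m|^2}\sum_y|\sigma_y|\,\tilde\eta_y .\tag{21}$$

Here $\tilde\eta_y$ depends only on the inner slopes, and $\langle\tilde\eta_y^2\rangle^{1/2}\le C\eta_y$.

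*Step 2: the profile.* We describe the right side of $I$, with outer sites numbered $1,2,\dots$. The left side is its mirror image. Let

$$\ell_j=\lfloor16^{-j}L/100\rfloor,\qquad s_j=\epsilon\,2^{-j}\ell_j,\qquad 0\le j\le j_*,$$

where $j_*$ is the last index with $\ell_j\ge L^{1/4}$. Note that $s_{j_*}\to\infty$.

Let $\pi_j^0,\pi_j^1$ be affine on $[1,\ell_j]$ and zero elsewhere, with $\sum_y\pi^\alpha_j(y)y^\beta=\delta_{\alpha\beta}$ for $\beta=0,1$. Then $|\pi_j^\alpha|\le C\ell_j^{-1-\alpha}$. Put $\pi^\alpha_{-1}=0$. Let $\vartheta$ be smooth, equal to 1 below 1 and to 0 above 2. In the manner of a Whitney extension, define a linear map $\Omega$ on the outer slopes by

$$\Omega\delta_x=\sum_{j=0}^{j_*}\vartheta(x/s_j)\big[\pi_j^0-\pi_{j-1}^0+x(\pi_j^1-\pi^1_{j-1})\big].$$

Then $|\Omega\delta_x|\le CL^{-1/8}$, and the Hilbert-Schmidt norm of $\Omega$ is at most $C\sum_j(s_j/\ell_j)^{1/2}\le C\epsilon^{1/2}$.

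Poisson summation gives $\langle e^{tu_0}\rangle\le e^{t^2/4K}$. After a Gaussian linearization of the square, this yields $\langle e^{C|\Omega u|^2}\rangle=1+O(\epsilon)$ for any fixed $C$.

The function $G'(u)=\Gamma(\Omega u)$ is local, so

$$\sum_k\langle\zeta_k\nabla_kG'\rangle=0 .\tag{22}$$

We estimate three kinds of bonds in this sum.

*Step 3: outer bonds, $k\ge2$.* Here $\nabla_kG'=H_k(\Omega u)$, with $H_k(m)=\Gamma(m+\Omega z_k)-\Gamma(m)$. Write $\Omega z_k=\nu^k+\Delta\sigma^k$, where $\nu^k$ is the term $j=0$. This is possible because, for $j\ge1$, the difference $\pi_j^\alpha-\pi_{j-1}^\alpha$ has zero sum and zero first moment. It is the Laplacian of a function supported in $[1,\ell_{j-1}]$ and bounded by $C\ell_j^{1-\alpha}$.

The second differences of $\vartheta(k/s_j)$ and $k\vartheta(k/s_j)$ have absolute sums $O(1/s_j)$ and $O(1)$. Hence

$$\sum_k|\nu^k|\le C\epsilon^{-1}L^{-3/2},\qquad \sum_k|\sigma^k_y|\le C\epsilon^{-1}\sum_{j\ge1}2^j\,1_{y\le\ell_{j-1}} .$$

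The last expression has $\ell^2$ norm $O(\epsilon^{-1}L^{1/2})$ in $y$. By (20), (21) and (10), there are functions $\omega_k$ of the inner slopes such that

$$|H_k(m)|\le e^{C|m|^2}\omega_k,\qquad\sum_k\langle\omega_k^2\rangle^{1/2}\le C\epsilon^{-1}L^{-3/2}[G].$$

Replacing $\zeta$ by $g$ on these bonds thus costs $C\epsilon^{-1}\|\zeta-g\|L^{-3/2}[G]$.

For $k<s_{j_*}-1$ we have $H_k=0$. For the other $k$, the function $g_k$ depends only on outer slopes. Setting those slopes to zero moves $\Omega u$ by $O(L^{-1/8})$ times their size. By Cauchy's estimate, this changes $H_k$ by $o(1)\langle\omega_k^2\rangle^{1/2}$ in $L^2$. The modified $H_k$ is independent of $g_k$, which has mean zero. So the terms with $g$ add up to $o(L^{-3/2})[G]$.

*Step 4: bonds across an end, $k=0,1$.* Split $z_k=z^{\rm in}+z^{\rm out}$ and put $m=\Omega u$. Then

$$\nabla_kG'=\big\langle(U_{m+\Omega z^{\rm out}}-U_mT_{z^{\rm out}})T_{z^{\rm in}}G\big\rangle_{\rm out}+\langle U_m\nabla_kG\rangle_{\rm out}.$$

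The vectors $\Omega z^{\rm out}$ and $z^{\rm out}$ have the same sum and first moment. Their difference is $\Delta\sigma$, with $|\sigma_y|\le C\ell_{j_*}1_{y\le\ell_{j_*}}$. Also, $U_{m+z^{\rm out}}-U_mT_{z^{\rm out}}$ is a sum of multiples of $\partial_1^7$ and $\partial_2^7$.

By (21) and (12), the first term is at most $e^{C|m|^2}T_{z^{\rm in}}\omega$, where $\omega$ depends on the inner slopes and

$$\langle\omega^2\rangle^{1/2}\le C\ell_{j_*}^{3/2}L^{-2}[G]\le CL^{-13/8}[G].$$

In the norm $\langle c_k|\cdot|^2\rangle^{1/2}$ the shift is harmless, since $c_k\le\mu(u+z_k)/\mu(u)$.

The second term is $O(d_k)$ in the same norm. This follows from Cauchy-Schwarz and (9), because $\ln c_k$ is Lipschitz, so that changing the outer slopes changes $c_k$ by at most an exponential of those slopes. These bonds contribute $o(L^{-3/2})[G]$ to (22).

*Step 5: inner bonds.* Here $\nabla_kG'=\langle U_m\nabla_kG\rangle_{\rm out}$. By (8), $\langle|U_m^*1-1|^2\rangle\le e^{C|m|^2}-1$, whose mean is $O(\epsilon)$. Dropping $U_m$ therefore costs $C\epsilon^{1/2}\|\zeta\|\sum_kd_k$. Replacing $\zeta$ by $g$ costs $C\|\zeta-g\|\sum_kd_k$. What remains is the sum in (19), up to boundedly many terms of order $L^{-2}[G]$.

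Since $\sum_kd_k\le L^{-3/2}[G]$, Eq. (22) gives (19). ∎

## V. Continuous Langevin Equation

### A. Passage to the limit

Under $\mu_L$, the field $X^L$ converges to the Gaussian law $\mathbf E$ (the slope of a Brownian bridge [13]), with bounded moments. For uniformly bounded $F^L$, write $F^L\rightharpoonup F$ if

$$\langle\Phi(X^L)F^L\rangle_L\to\mathbf E[\Phi F]\quad\text{for all }\Phi=e^{{\rm i}X(\varphi)}.$$

The convergence then extends to continuous functions $\Phi$ of finitely many modes with polynomial growth.

Suppose $F_0^L\rightharpoonup F_0$, and fix $\Phi=e^{{\rm i}X(\varphi)}$. We have

$$\nabla_k\Phi=-{\rm i}L^{-5/2}\varphi_k''\Phi+O(L^{-9/2}),$$

$$(T_{-e_x}-1)\Phi={\rm i}L^{-1/2}(\varphi_x-\varphi_{x-1})\Phi+O(L^{-3}).$$

Use these with the product rule $A(\Phi F)=\Phi AF+\sum_xr_x(T_{-e_x}\Phi-\Phi)T_{-e_x}F$. The result is

$$\begin{aligned}\frac d{dt}\langle\Phi F_t\rangle_L={}&{\rm i}(1-f)L^{3/2}\sum_k\varphi''_k\langle\Phi c_k\nabla_kF_t\rangle_L-{\rm i}\gamma_L\sum_x\varphi'_x\langle r_x\Phi F_t\rangle_L\\&+\gamma_LL^{3/2}\sum_x\langle V^A_x\Phi F_t\rangle_L+O\big(L^{-1/4}([F^L_t]+I_t)\big).\end{aligned}\tag{23}$$

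The three main terms are $O([F^L_t])$. By (16), $\langle\Phi F_t\rangle_L$ is equicontinuous in $t$. Along a subsequence, therefore, $F^L_t\rightharpoonup F_t$ for all $t$, with $|F_t|\le1$.

Fix a smooth $\alpha(t)$ of compact support in $t>0$. For local $W$ define, along a further subsequence,

$$\Lambda_\psi(W)=\lim_L\int\alpha\,L^{3/2}\sum_k\psi_k\langle\Phi W_k\nabla_kF_t\rangle_L\,dt .$$

By (16), $|\Lambda_\psi(W)|\le C\|\psi\|_\infty\|W\|$, so $\Lambda_\psi$ extends to $\mathcal H$. By the law of large numbers, using $\nabla_k(\Phi F_t)$ in place of $\Phi\nabla_kF_t$ adds to this limit the quantity

$$-{\rm i}\langle W\rangle\int\psi\varphi''\,dx\int\alpha\,\mathbf E[\Phi F_t]\,dt .\tag{24}$$

Three facts determine $\Lambda_\psi$.

(i) $\Lambda_\psi(c_0\mathbf Dg)=0$ for local $g$. To see this, test the backward equation with $\Xi=L^{-5/2}\Phi\sum_x\psi_xg_x$. In $L^2$ we have $\Xi=O(L^{-3/2})$ and $\nabla_k\Xi=L^{-5/2}\psi_k\Phi\,\tau_k\mathbf Dg+O(L^{-7/2})$. The erosion term is $O(L^{-1/4}I_t)$ by Cauchy-Schwarz. The time derivative vanishes in the limit after integration by parts. Only the diffusion term is left, so it vanishes too.

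(ii) $\Lambda_\psi(\zeta)=0$ if $\zeta$ is divergence free with zero mean. For the indicator $\psi$ of a short arc, apply Lemma 4 to $G=\Phi F^L_t$, and let $g\to\zeta$ and then $\epsilon\to0$. Other $\psi$ are uniform limits of step functions.

(iii) By (17) and (24),

$$\Lambda_\psi(\xi_0)=\int\alpha\,\mathbf E\Big[F_t\Phi\Big(-\frac{X(\psi'')}\chi+{\rm i}\int\psi\varphi''\Big)\Big]dt .\tag{25}$$

Let $\Pi$ be the orthogonal projection in $\mathcal H$ onto divergence-free functions. Its kernel is the closure of $\{c_0\mathbf Dg\}$. Thus (i) and (ii) give

$$\Lambda_\psi(W)=\langle\Pi W\rangle\,\Lambda_\psi(\xi_0).\tag{26}$$

For $W=c_0$ we find $\langle\Pi c_0\rangle=\|\Pi c_0\|^2=M$. The first term of (23) therefore tends to $\mathbf E[F_t\,\mathcal L_0\Phi]$, where

$$\mathcal L_0=\sum_nq_n^4\Big(M\frac{\partial^2}{\partial X_n^2}-\frac M\chi X_n\frac\partial{\partial X_n}\Big).$$

For the third term of (23), apply Lemma 1 to the null part of $V^A$ and sum over translates:

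$$\sum_x\langle V^A_xG\rangle_L=\sum_\ell\sum_k\langle\tau_kW^\ell\,\nabla_kG\rangle_L+O(L^{-5/2})\|G\|_\infty .$$

The $W^\ell$ are local, independent of $L$, and satisfy $\|W^\ell\|\le C/\ell$. For $\psi=1$, both (24) and (25) vanish. By (26) and dominated convergence in $\ell$, the third term tends to zero.

The limit has finite energy. For $\psi=\varphi_n$, Eq. (25) is the weak form of $q_n^2\,\partial F_t/\partial X_n$, tested against $\alpha\Phi$. Add finitely many such identities, with test functions $\Phi_n(t)$ that are linear combinations of functions $\alpha\Phi$. Apply Cauchy-Schwarz in $k$ before taking the limit. By (16) and the law of large numbers, the sum is at most $C(\int\sum_n\mathbf E|\Phi_n|^2dt)^{1/2}$. Hence

$$\int_0^T\|F_t\|_1^2\,dt\le C_T,\qquad \|F\|_1^2=\sum_nq_n^4\,\mathbf E\Big|\frac{\partial F}{\partial X_n}\Big|^2 .\tag{27}$$

For the second term of (23), use (18). The sum $\sum_x\psi_x\bar u_x^2$ is a quadratic form in $u$, whose kernel times $L$ converges uniformly to a continuous function. A quadratic form with kernel bounded by $a/L$ has $L^2$ norm at most $Ca$. We may therefore approximate the kernel by trigonometric polynomials and pass to the limit. This gives $\int\psi\,(X*\pi_\epsilon)^2$, where $\pi_\epsilon$ is the uniform density on $[-\epsilon,\epsilon]$.

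Now use complex modes $X_q=X(e^{-{\rm i}qx})$. For $q+q'=k\ne0$, and $q$ beyond the modes of $\Phi$, Gaussian integration by parts gives

$$\mathbf E\Big[FX_qX_{q'}\frac{\partial\Phi}{\partial X_k}\Big]=\chi\,\mathbf E\Big[\frac{\partial F}{\partial X_{-q}}X_{q'}\frac{\partial\Phi}{\partial X_k}\Big]=O(q^{-2})\|F\|_1 .\tag{28}$$

By (27) we can let $\epsilon\to0$ term by term. With $\lambda$ as in (6), we obtain, weakly in time,

$$\frac d{dt}\mathbf E[\Phi F_t]=\mathbf E[F_t\mathcal L_0\Phi]-\frac\lambda2\sum_k{\rm i}k\sum_{q+q'=k}\mathbf E\Big[F_tX_qX_{q'}\frac{\partial\Phi}{\partial X_k}\Big].\tag{29}$$

By Fourier superposition, (29) holds for all smooth, compactly supported functions $\Phi$ of finitely many modes.

### B. Uniqueness

Let $\Phi$ depend on the modes with $|k|\le2\pi N$. Equation (29) then differs from the weak backward equation of (7) only by the terms with $|q|>2\pi N$, where we label the pair so that $|q|\ge|q'|$.

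If $q'$ is also a high mode, use (28) and the independence of $X_{q'}$ and $\Phi$. Otherwise, split according to whether $|X_{q'}|\le N$. On that event use (28). On its complement use $|F|\le1$, which bounds each of the $O(N)$ such terms by $Ce^{-cN^2}\|\partial\Phi/\partial X_k\|_{L^2}$. The extra terms are thus bounded by

$$CN\sum_k|k|\,\Big\|\frac{\partial\Phi}{\partial X_k}\Big\|_{L^2}\Big(e^{-cN^2}+\sum_{|q|>2\pi N}\Big\|\frac{\partial F_t}{\partial X_q}\Big\|_{L^2}\Big)\le CN^{-1/2}\|\Phi\|_1(1+\|F_t\|_1).$$

Let $\mathbf E_N$ be the conditional expectation on the low modes, and let $P_t^N$ be the semigroup of (7). The difference $Z_t=\mathbf E_NF_t-P_t^N\mathbf E_NF_0$ is bounded, has finite energy, and starts from zero. Because it is bounded and $b^N$ is square integrable, $dZ/dt$ lies in the dual of the energy space, and the equation can be tested with $Z_t$ itself. The drift drops out, since $\mathbf E[b^N\cdot\nabla Z^2]=0$. Therefore

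$$\frac d{dt}\mathbf EZ_t^2\le-2M\|Z_t\|_1^2+CN^{-1/2}\|Z_t\|_1(1+\|F_t\|_1)\le\frac CN\big(1+\|F_t\|_1^2\big),$$

where we used $M>0$, which is shown in (30) below.

By (27), $F_t=\lim_NP^N_t\mathbf E_NF_0$ in $L^2$. This limit does not depend on the subsequence, so the whole sequence $F^L_t$ converges.

Weak convergence is preserved under multiplication by a bounded continuous function of finitely many modes. Alternating such multiplications with the evolution, the Markov property gives convergence of all finite-dimensional distributions. The Galerkin approximations converge to the same limit. This proves the theorem. ∎

### C. The coefficients

For every local $g$ we have $\langle\xi_0(1+\mathbf Dg)\rangle=1$, so $M\ge\|\xi_0\|^{-2}$. By (4), $\|\xi_0\|^2=2\langle R_{e_0}^2\rangle+2\langle R_{e_1}^2\rangle=4e^{4K}$. Taking $g=0$ gives an upper bound, and

$$\tfrac14e^{-4K}\le M\le\langle c_0\rangle\le\tfrac14 .\tag{30}$$

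Since $\chi\le1/2K$, it follows that $\kappa\ge\frac K2e^{-4K}$. The value in Ref. [1] is $Ke^{6K}/(1+e^{6K})^2$. It is too small by a factor of at least $e^{2K}/2$, which diverges at low temperature.

The nonlinearity is $\lambda=-\gamma v''(0)$, where $v(\rho)$ is the Gibbs average of $r_0$ at mean slope $\rho$. This has the form expected from the tilt dependence of the velocity [14]. For $Y=y_0+y_1\varphi^2+y_2\varphi^4$, with $\varphi$ here the slope angle, Ref. [1] gives $\lambda=-10\gamma y_1/7$ in our units, at every temperature. Equation (6) differs from this qualitatively.

*Constant yield.* The even part of $n(y)$ is $2-\frac12 1_{|y|\ge2}$. For $Y=y_0>0$ and $\gamma>0$, therefore,

$$\lambda=\frac{\gamma y_0}{7\chi^2}\,{\rm Cov}_\mu\big(1_{|u_0|\ge2},\,u_0^2\big)>0 .$$

The term $\Theta$, discarded in Ref. [1], produces a KPZ nonlinearity by itself.

*Sputtering yield.* Suppose $Y_1=Y(\tan^{-1}\frac12)>y_0$, and that $Y$ is comparable to $\pi/2-|\varphi|$. As $K\to\infty$, only the flat configuration and those with one unit step matter. They give

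$$\lambda\sim-\tfrac57\gamma\,(Y_1-y_0)\,e^{K}<0 .$$

As $K\to0$, we use that $r_0$ is comparable to $1/(1+|s|)$. Then $\langle r_0s^2\rangle\le C\chi^{1/2}$, while $\langle r_0\rangle\langle s^2\rangle\ge c\chi^{1/2}\ln\chi$. Thus $\lambda>0$ at high temperature. By continuity, $\lambda$ vanishes at some intermediate temperature.

## VI. Conclusions

We have proved that the erosion model, at any fixed temperature, has the continuum limit (2) on lengths $f^{-2/5}$ and times $f^{-8/5}$. The coefficients are those of Eq. (6), and they replace the values obtained from the Kramers-Moyal truncation. The limiting profile is a Brownian bridge at every time, so the nonlinearity acts before any ripple has formed. This agrees with power counting in Eq. (1), where the negative Laplacian and the shot noise have relative strength $fL^2\sim f^{1/5}$ on these scales.

The theorem concerns finite-dimensional distributions of the profile, started from equilibrium. It does not cover a flat start, the mean height, or the longer lengths $f^{-1/2}$ and beyond. At the temperature where $\lambda=0$, the remaining KS terms may appear on the scale $f^{-1/2}$, but the energy bound (16) does not reach that regime.
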